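\documentclass[letterpaper, 10pt]{article}
\usepackage{amsthm,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\dist}{\operatorname{dist}}

\title{A note on small cuts in cages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We show that, for every degree $k\geq 3$ and every girth $g$ above an
absolute constant, all $(k,g)$-cages are cyclically
$(k-2)g$-edge-connected and $k$-connected. This confirms conjectures
of Luko\v{t}ka, M\'a\v{c}ajov\'a and Rajn\'ik and of Fu, Huang and
Rodger for all but finitely many values of the girth.
\end{abstract}

\section{Introduction}
The cage problem asks for the least number $n(k,g)$ of vertices in a
$k$-regular graph of girth $g$. A graph attaining this minimum is a
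\emph{$(k,g)$-cage}. Cages exist for all $k,g\geq 3$ \cite{ErdSac63},
but very few are known (see \cite{ExoJaj}), and much work has gone
into deducing their properties from minimality alone. In 1997 Fu,
Huang and Rodger \cite{FHR97} conjectured that every $(k,g)$-cage is
$k$-connected, and proved this for $k=3$. Cages are known to be
$3$-connected \cite{DavRod99,JiaMub98}. Balbuena and Salas
\cite{BalSal12} showed that their connectivity is at least $k/2$ for
odd $g\geq 7$, and Lin, Balbuena, Marcote and Miller \cite{LBMM08}
obtained a bound of order $k^{1/3}$ for even $g$.

More is known about edge cuts: cages are $k$-edge-connected
\cite{LMR05,WXW03}, and their only cuts of $k$ edges are the trivial
ones \cite{LMBM06,MarBal04}. Call a set of edges
\emph{cycle-separating} if its deletion leaves at least two components
that contain cycles. A graph is \emph{cyclically $c$-edge-connected}
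if every such set has at least $c$ edges, so the last result gives
$c=k+1$ for cages. Recently, Luko\v{t}ka, M\'a\v{c}ajov\'a and
Rajn\'ik \cite{LMR25} conjectured that one can take $c=(k-2)g$, the
number of edges leaving a shortest cycle. They also conjectured that
shortest cycles give the only cycle-separating sets of this size. They
proved both statements for cages with at most $2M-g^2$ vertices, where
$M$ is the Moore bound. For large $g$ no cage is known to be that
small.

Here we prove all three conjectures for every degree once the girth
exceeds an absolute constant. We use the idea of Alon, Ben-Shimon and
Krivelevich \cite{ABK10}, who made a nearly regular triangle-free graph
regular by joining two copies of it with a bipartite graph of
prescribed degrees. We give a gadget of this kind that preserves large
girth. Applied to the smaller side of a small cut in a cage, it
produces a regular graph with too few vertices. Write $\partial X$ for
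the set of edges with exactly one end in $X$.

\begin{thm}\label{t:main}
There is an absolute constant $g_0$ such that, for all $k\geq 3$ and
$g\geq g_0$, every $(k,g)$-cage $G$ has the following properties.
\begin{enumerate}
\item\label{i:cyc} $G$ is cyclically $(k-2)g$-edge-connected, and
every cycle-separating set of exactly $(k-2)g$ edges consists of the
edges leaving a cycle of length $g$.
\item\label{i:con} $G$ is $k$-connected.
\item\label{i:iso} Every set $X$ of at most half of the vertices of
$G$ satisfies
$$
|\partial X|\geq (k-2)\cdot\min\left\{\Big(1-\frac{3}{\sqrt g}\Big)|X|,\
2^{\sqrt g/20}\right\}.
$$
\end{enumerate}
\end{thm}

Item \ref{i:iso} implies item \ref{i:cyc}, and shows that the size of
a cut with two large sides is in fact superpolynomial in $g$. The proof
gives $g_0=10^6$, and item \ref{i:con} needs only $g\geq 1200$. We have
not tried to optimize these constants.

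Doubling one side of a cut is also the basic device in the earlier
papers on the connectivity of cages. In particular, deleting a few
vertices far from the cut and attaching the cut to their neighbors in
the other copy comes from that work (see
\cite{BalSal12,LBMM08,LMR05,WXW03}). Deleting a whole tree is known as
excision \cite{Big98}, and edge switching goes back to
\cite{ErdSac63}. For cuts as large as ours, doubling may create cycles
slightly shorter than $g$. The new step is a family of three-edge
switchings that destroys all of these cycles and creates no others.

\section{Proof of Theorem \ref{t:main}}
Throughout, $q=k-1$ and $h=g/2$; the number $h$ need not be an
integer. The length of a walk $P$ is denoted by $|P|$. Since $n(k,g)$
is increasing in $g$ \cite{ErdSac63,FHR97}, no $k$-regular graph of
girth \emph{at least} $g$ has fewer vertices than a $(k,g)$-cage. The
only other result we quote is the following form of the Moore bound
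for irregular graphs.

\begin{thm}[Alon, Hoory and Linial \cite{AHL02}]\label{t:AHL}
A graph of girth at least $g$ and average degree $d\geq 2$ has at
least $(d-1)^{\lfloor (g-1)/2\rfloor}$ vertices.
\end{thm}

\begin{cor}\label{c:sparse}
Let $g\geq 9$. A graph of girth at least $g$ on $N\geq 1$ vertices has
average degree at most $1+N^{3/g}$. In particular, in a $k$-regular
graph of girth at least $g$, every set $X$ of at most $q^{\sqrt g}$
vertices satisfies $|\partial X|\geq (1-3/\sqrt g)(k-2)|X|$.
\end{cor}
\begin{proof}
The first assertion holds because $\lfloor (g-1)/2\rfloor\geq g/3$.
Together with Bernoulli's inequality, it bounds the average degree $d$
of the subgraph induced by $X$ by
$1+q^{3/\sqrt g}\leq 2+3(k-2)/\sqrt g$. Now use
$|\partial X|=(k-d)|X|$.
\end{proof}

A walk is \emph{reduced} if it never traverses an edge and immediately
returns along it. In a forest a reduced walk is determined by its
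ends. Hence, in a graph of girth at least $g$, two distinct reduced
walks from $a$ to $b$ have total length at least $g$. It follows that
for every vertex $v$ and every set $Z$ of vertices,
\begin{equation}\label{e:few}
\text{at most $|Z|$ reduced walks of length less than $h$ lead from
$v$ to $Z$.}
\end{equation}
We can now describe the gadget. The \emph{deficiency} of a vertex $x$
is $k-\deg(x)$.

\begin{prop}\label{p:gadget}
Let $k\geq 3$, $\rho\geq 1$ and $g\geq 400(\rho+2)$ be integers. Let
$H$ be a graph of girth at least $g$ with all degrees between $1$ and
$k$, and let $S$ be the set of its vertices of degree less than $k$.
Suppose that
\begin{enumerate}
\item[(i)] any two vertices of $S$ are at distance at least $2\rho$;
\item[(ii)] $S$ can be partitioned into at most $q^{\rho}$ classes,
each of total deficiency at most $q$;
\item[(iii)] some vertex of $H$ is at distance at least $\rho+2$
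(possibly infinite) from $S$.
\end{enumerate}
Then there is a $k$-regular graph of girth at least $g$ with fewer
than $2(|V(H)|-|S|)$ vertices.
\end{prop}
\begin{proof}
A component of $H$ that misses $S$ is itself such a graph, so assume
there is none. Put $\lambda=\rho+2$. By (ii), the total deficiency,
and hence also $|S|$, is at most $q^{\lambda-1}$.

\medskip\noindent\emph{A root far from $S$.}
Let $o$ be a vertex maximizing $\mu=\dist(o,S)$. We claim that
$\mu\geq h-2\lambda$. By (iii), there are $kq^{\lambda-1}>|S|$ reduced
walks of length $\lambda$ starting at $o$. By \eqref{e:few}, one of
them, $W_0$, is not an initial part of any reduced walk of length less
than $h$ from $o$ to $S$. We can therefore extend $W_0$ to a reduced
walk $W_1$ of length $2\lambda$. Let $P$ be a shortest path from the
end of $W_1$ to $S$, so that $|P|\leq\mu$. Cancelling $c$ edges from
each of $W_1$ and $P$ where they meet, for a suitable $c\geq 0$, gives
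a reduced walk from $o$ to $S$ of length $2\lambda+|P|-2c\geq\mu$.
Thus $c\leq\lambda$, so this walk starts with $W_0$ and has length at
least $h$. Hence $\mu\geq|P|\geq h-2\lambda$, as claimed.

The \emph{depth} of a vertex is its distance from $o$. The vertices of
depth at most $h-2\lambda$ induce a tree rooted at $o$. Every vertex
$v\neq o$ of depth at most $h-3\lambda$ has a parent $\hat v$ and $q$
children, which we label by the elements of $\mathbb{Z}_q$. For a word
$\omega$ over $\mathbb{Z}_q$, let $v\omega$ be the corresponding
descendant of $v$. Let $\tau(a,b)$ be the length of the tree path
between $a$ and $b$. Then
\begin{equation}\label{e:other}
\text{every other path between $a$ and $b$ in $H$ has length at least
$g-\tau(a,b)$.}
\end{equation}

A \emph{ray} is a reduced walk from $o$ to a vertex of $S$. It
\emph{passes through} $v$ if it starts with the tree path from $o$ to
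$v$. For each $x\in S$ in the component of $o$ fix a shortest ray
$W_x$ to $x$. As $kq^{\lambda-1}>|S|$, there is a vertex $u$ of depth
$\lambda$ through which no $W_x$ passes. A ray to $x$ through $u$
differs from $W_x$ and is at least as long, so
\begin{equation}\label{e:ray}
\text{every ray through $u$ has length at least $h$.}
\end{equation}

\medskip\noindent\emph{Joining two copies.}
By (ii), we can give each $x\in S$ a set of $k-\deg(x)$ words of
length $\rho+1$, so that these sets are disjoint and the words given
to one vertex differ only in their last letter. Call these words
\emph{slots}. For a slot $\sigma$, let $x_\sigma$ be its owner and let
$p_\sigma=u0\sigma$, a vertex of depth $2\lambda$. For distinct slots,
$\tau(p_\sigma,p_{\sigma'})$ equals $2$ if they have the same owner,
and is at most $2\rho+2$ in any case. By (i),
\begin{equation}\label{e:lip}
\tau(p_\sigma,p_{\sigma'})\leq\dist(x_\sigma,x_{\sigma'})+2.
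\end{equation}
Let
$$
T=\{u\}\cup\{u0\xi:|\xi|\leq\rho\}\cup\{u1\xi:|\xi|\leq\rho+8\lambda\}.
$$
This set induces a subtree, and $|T|>|S|$. Let $N(T)$ be the set of
vertices outside $T$ with a neighbor in $T$; each of them has exactly
one such neighbor. It contains all the vertices $p_\sigma$, and all
the vertices $u1\sigma\omega$ with $|\omega|=8\lambda$.

Take two copies of $H-T$, and write $v^1$ and $v^2$ for the copies of
a vertex $v$. Add the edges $x_\sigma^1p_\sigma^2$ and
$p_\sigma^1x_\sigma^2$ for every slot $\sigma$, and the edge $v^1v^2$
for every $v\in N(T)$ that is not one of the $p_\sigma$. The resulting
graph $G_0$ is $k$-regular and has fewer than $2(|V(H)|-|S|)$
vertices. It may still have short cycles made of two new edges and two
paths of length about $h$. We destroy these by switching edges.

\medskip\noindent\emph{The edges to be cut.}
Call a slot $\sigma$, and its owner, \emph{active} if
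$\dist(o,x_\sigma)<h+4\lambda$. For an active slot $\sigma$ define two
sets of descendants of $p_\sigma$:
\begin{itemize}
\item $B_\sigma$ consists of the descendants of $p_\sigma$ of depth
$30\lambda$ through which some ray of length less than $h+4\lambda$
passes;
\item $R_\sigma$ consists of the descendants of members of $B_\sigma$
that have depth $45\lambda$ and through which some ray of length less
than $h+30\lambda$ passes.
\end{itemize}
Applying \eqref{e:few} to the $q^{2\lambda}$ descendants of $p_\sigma$
of depth $4\lambda$ gives $|B_\sigma|\leq q^{2\lambda}|S|$. Applying
it to the members of $B_\sigma$ gives
$|R_\sigma|\leq|B_\sigma||S|\leq q^{4\lambda}$. We shall cut the edges
$r\hat r$, $r\in R_\sigma$, in the first copy. Note that every ray
through $p_\sigma$ of length less than $h+4\lambda$ passes through a
member of $R_\sigma$.

\medskip\noindent\emph{Their partners.}
For each active $x$, let $z_x$ be the vertex of depth
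$\lfloor h\rfloor-28\lambda$ on $W_x$. Then
$\dist(x,z_x)\leq 32\lambda$, and $z_x$ is not a descendant of $u$.
Let $Z$ consist of $S$ and all the vertices $z_x$, so that
$|Z|\leq 2q^{\lambda-1}$. There are at most $q^{\lambda-1}$ slots, and
$q^{2\lambda}\geq 3q^{\lambda-1}$. By \eqref{e:few} we can therefore
choose distinct vertices $y_\sigma$, one for each active slot, where
$y_\sigma$ is a descendant of $z_{x_\sigma}$ lying $2\lambda$ levels
below it, and
\begin{equation}\label{e:free}
\begin{gathered}
\text{every reduced walk to $Z$ that starts with the tree path}\\
\text{from $z_{x_\sigma}$ to $y_\sigma$ has length at least $h$.}
\end{gathered}
\end{equation}
Let $f_\sigma$ be any descendant of $y_\sigma$ lying $\lambda$ levels
below it.

Write each $r\in R_\sigma$ as $b\omega$, where $b$ has depth
$37\lambda$ and $|\omega|=8\lambda$. Choose a uniformly random
$s_b\in\mathbb{Z}_q^{8\lambda}$ independently for each $b$, and put
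$\varphi(r)=\omega+s_b$. Two distinct vertices with the same $b$ have
distinct images, and two with different $b$ have the same image with
probability $q^{-8\lambda}$. As $|R_\sigma|\leq q^{4\lambda}$, we can
fix the $s_b$ so that $\varphi$ is injective on $R_\sigma$. Put
$$
t_r=f_\sigma\varphi(r),\qquad e_r=u1\sigma\varphi(r)\qquad
(r\in R_\sigma).
$$
Over all active slots, the $t_r$ are distinct vertices of depth
$\lfloor h\rfloor-17\lambda$, and the $e_r$ are distinct vertices of
$N(T)$ of depth $10\lambda$. For $r,r'\in R_\sigma$ we have
\begin{equation}\label{e:short}
\dist(x_\sigma,t_r)\leq 43\lambda,\qquad
\tau(e_r,e_{r'})=\tau(t_r,t_{r'})\leq\min\{\tau(r,r'),16\lambda\}.
\end{equation}
Indeed, $t_r$ lies $11\lambda$ levels below $z_{x_\sigma}$. If $r$ and
$r'$ have the same $b$ then $\tau(t_r,t_{r'})=\tau(r,r')$, and
otherwise $\tau(r,r')>16\lambda$.

Now, for every active $\sigma$ and every $r\in R_\sigma$, replace the
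edges
$$
r^1\hat r^1,\quad t_r^2\hat t_r^2,\quad e_r^1e_r^2
\qquad\text{of $G_0$ by}\qquad
\hat r^1t_r^2,\quad e_r^1\hat t_r^2,\quad r^1e_r^2 .
$$
No degree changes, so the resulting graph $G'$ is $k$-regular. Its
\emph{cross edges}, those between the two copies, are of five types:
$$
\text{(A) } x_\sigma^1p_\sigma^2,\quad
\text{(B) } p_\sigma^1x_\sigma^2,\quad
\text{(C) } \hat r^1t_r^2,\quad
\text{(D) } e_r^1\hat t_r^2,\quad
\text{(E) } r^1e_r^2 \text{ or } v^1v^2 .
$$
Each copy of a vertex of $N(T)$, each $r^1$ and each $t_r^2$ meets
exactly one cross edge. In particular $G'$ is simple. It remains to
show that its girth is at least $g$.

\medskip\noindent\emph{The shape of a short cycle.}
Suppose that $G'$ has a cycle $C$ of length less than $g$. Then $C$
contains a positive even number of cross edges. Deleting them splits
$C$ into \emph{segments}. Each segment is a path, possibly a single
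vertex, in one of the copies, and we also regard it as a path in $H$.

Call an end of a cross edge \emph{inner} if its depth is at most
$45\lambda$, and \emph{outer} otherwise. The outer ends are the
vertices $x_\sigma^1,x_\sigma^2,t_r^2,\hat t_r^2$, and they have depth
at least $h-18\lambda$. Edges of type (E) have two inner ends, and all
other cross edges have one. A \emph{tree segment} is a segment with
two inner ends that coincides with the tree path between them. We need
three estimates.
\begin{enumerate}
\item[(a)] \emph{A segment with one inner and one outer end has length
at least $g/3$.} Indeed, the depths of its ends differ by at least
$h-63\lambda\geq g/3$.
\item[(b)] \emph{A segment with two inner ends that is not a tree
segment has length at least $2g/3$.} By \eqref{e:other} its length is
at least $g-90\lambda$.
\item[(c)] \emph{A segment $P$ with an end $t_r^2$ has length at least
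$g/3$.} Let $r\in R_\sigma$ and let $b\neq t_r$ be the other end. By
(a) we may assume that $b$ is outer. Walk down the tree from
$z_{x_\sigma}$ to $t_r$, and then along $P$. This walk is reduced, as
the edge $t_r^2\hat t_r^2$ was removed. If $b\notin S$, continue up
the tree for at most $11\lambda$ steps to a vertex of $Z$, and cancel
any backtracking at $b$. The first edge of $P$ is not cancelled,
because $b$ is no deeper than $t_r$ and so is not its descendant. By
\eqref{e:free}, $|P|\geq h-22\lambda\geq g/3$.
\end{enumerate}

The tree path between two vertices of $N(T)$ meets $T$, and the tree
path from $r\in R_\sigma$ to any other inner end uses the edge
$r\hat r$. Hence every tree segment lies in the first copy, and its
ends belong to $\{p_\sigma^1\}\cup\{\hat r^1:r\in R_\sigma\}$ for a
single slot $\sigma$. Call a tree segment, together with the two
adjoining cross edges of $C$, a \emph{bypass}. A bypass either joins
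$x_\sigma^2$ to $t_r^2$ and has length $43\lambda+1$, or joins $t_r^2$
to $t_{r'}^2$ and has length $\tau(r,r')$, where $r,r'\in R_\sigma$.
By \eqref{e:short} and (c), every bypass has the following property.
\begin{enumerate}
\item[(d)] \emph{Its ends are joined in $H$ by a path that is no
longer than the bypass and has length at most $43\lambda$. Moreover,
it adjoins a segment in the second copy of length at least $g/3$.}
\end{enumerate}

Call a cross edge of $C$ \emph{essential} if it is not in a bypass.
The number of essential edges is even, and edges of $C$ of types (A),
(D) and (E) are always essential. By (a) and (b), each inner end of an
essential edge accounts for at least $g/3$ of the length of $C$, so
there are at most two such ends. Thus either there is no essential
edge, or there are exactly two and neither is of type (E). In the
latter case they are joined by a segment $P$, the only segment in the
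first copy that is not a tree segment. We consider three cases.

\medskip\noindent\emph{Case 1: there is no essential edge, or both are
of type (A).}
In the second situation $P$ and the two essential edges form a path
from some $p_\sigma^2$ to some $p_{\sigma'}^2$. By \eqref{e:lip} and
(a) this path has property (d), and we count it as one more bypass.
Now $C$ consists of $j\geq 1$ bypasses and $j$ segments in the second
copy. A segment adjoins at most two bypasses, so by (d) these segments
have at least $jg/6>43\lambda j$ edges in total. Replace each bypass
by the path given by (d). We obtain a closed walk in $H$ of length
less than $g$. Some edge of the segments lies on none of the inserted
paths, and is therefore traversed exactly once. So the walk contains a
cycle, which is impossible.

\medskip\noindent\emph{Case 2: there are two essential edges and
neither is of type (A).}
Both ends $\alpha,\beta$ of $P$ are inner. By (b) and (c), no segment
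has an end $t_r^2$. Hence $C$ consists of $P$, two edges of types (B)
or (D), and one segment $Q$ in the second copy. By \eqref{e:other} we
reach a contradiction once we show that $|Q|+2\geq\tau(\alpha,\beta)$.

If both edges are of type (B), this is \eqref{e:lip}. If they are of
different types, then $\tau(\alpha,\beta)=10\lambda$, whereas the
depths of the ends of $Q$ differ by at least $15\lambda$. Suppose both
are of type (D). Then $\alpha=e_r$, $\beta=e_{r'}$, the path $Q$ joins
$\hat t_r$ to $\hat t_{r'}$, and $\tau(\alpha,\beta)\leq 18\lambda$.
If $Q$ is not the tree path, then $|Q|\geq 34\lambda$ by
\eqref{e:other}. Otherwise $|Q|+2\geq\tau(t_r,t_{r'})$. The last
quantity equals $\tau(\alpha,\beta)$ if $r$ and $r'$ belong to the
same slot, by \eqref{e:short}. If they do not, it exceeds $18\lambda$,
because the vertices $y_\sigma$ are distinct.

\medskip\noindent\emph{Case 3: exactly one essential edge is of type
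(A).}
Let this edge be $x_{\sigma'}^1p_{\sigma'}^2$. Then $P$ leads from an
inner end $\alpha$ to $x_{\sigma'}$. Let $Q$ be the segment starting
at $p_{\sigma'}^2$. Its other end is outer, since inner ends in the
second copy belong to edges of types (A) and (E). By (a), both $P$ and
$Q$ have length at least $g/3$. So by (c), no segment other than $Q$
has an end $t_r^2$.

Suppose first that $Q$ ends in $S$. Then there is no bypass, and the
other essential edge is $p_\sigma^1x_\sigma^2$ for some slot $\sigma$.
Prefixing $P$ and $Q$ by the tree paths from $o$ to $p_\sigma$ and
$p_{\sigma'}$ gives two rays through $u$, each of length at least $h$
by \eqref{e:ray}. If $\sigma$ is active, the first ray has length at
least $h+4\lambda$, as $P$ uses no edge $r\hat r$ with
$r\in R_\sigma$. If $\sigma$ is not active, the second ray has length
at least $h+4\lambda$, as it ends at $x_\sigma$. Either way
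$|P|+|Q|\geq g$, a contradiction.

Suppose now that $Q$ ends at one of the vertices $t_{r'}$ or
$\hat t_{r'}$. This vertex is not a descendant of $u$, so the tree
path to it from $p_{\sigma'}$ meets $T$ and differs from $Q$. By
\eqref{e:other},
$$
|Q|\geq g-2\lambda-(h-17\lambda)=h+15\lambda ,
$$
and it suffices to prove that $|P|\geq h-15\lambda$. If $\alpha$ is
some $p_\sigma$ or $e_r$, then prefixing $P$ by the tree path from $o$
gives a ray through $u$, so $|P|\geq h-10\lambda$ by \eqref{e:ray}.

The remaining possibility is $\alpha=\hat r$ with $r\in R_\sigma$.
Follow $P$ for as long as it climbs towards $o$, and let $j$ be the
depth reached. As $P$ avoids $T$, we have
$2\lambda\leq j\leq 45\lambda-1$. The tree path from $o$ to this
point, followed by the rest of $P$, is a ray $W$ through $p_\sigma$,
and
$$
|P|=|W|+45\lambda-1-2j .
$$
If $j<30\lambda$, then \eqref{e:ray} gives $|P|>h-15\lambda$. If
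$j\geq 30\lambda$, then $W$ passes through the ancestor of $r$ in
$B_\sigma$. The $(45\lambda)$th edge of $W$ lies on $P$ and so was not
cut; thus $W$ passes through no member of $R_\sigma$. Hence
$|W|\geq h+30\lambda$, and again $|P|>h-15\lambda$. This contradiction
shows that $G'$ has girth at least $g$.
\end{proof}

\subsection{Cuts in a cage}
Let $G$ be a $(k,g)$-cage on $n$ vertices. We start with item
\ref{i:con} of Theorem \ref{t:main}, where the gadget applies directly
with $\rho=1$ and any $g\geq 1200$.

Suppose that a minimum separating set $S$ of $G$ has at most $q$
vertices, and let $X$ be the vertex set of a smallest component of
$G-S$. Let $H$ be the graph formed by the edges that meet $X$. Every
vertex of $S$ has a neighbor in each component of $G-S$, so $H$ has
vertex set $X\cup S$, and $S$ is its set of vertices of degree less
than $k$. Condition (i) holds as $S$ is independent in $H$, and (ii)
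holds with singleton classes. For (iii), let $v$ maximize
$\mu=\dist(v,S)$ in $H$; we may assume that $\mu$ is finite. Each of
the $k$ neighbors of $v$ has a path of length at most $\mu$ to $S$,
which necessarily avoids $v$. This gives $k>|S|$ reduced walks of
length at most $\mu+1$ from $v$ to $S$, so $\mu\geq h-1$ by
\eqref{e:few}. Proposition \ref{p:gadget} now yields a $k$-regular
graph of girth at least $g$ on fewer than $2|X|\leq n$ vertices, which
is impossible.

We turn to item \ref{i:iso}, and assume from now on that $g\geq 10^6$.
Here the vertices of small degree may be numerous and close together,
and we first separate them by deleting edges.

\begin{prop}\label{p:separate}
Let $X\subseteq V(G)$ satisfy $|\partial X|\leq q\,2^{\sqrt g/20}$.
Then there are an integer $1\leq\rho\leq\sqrt g/4$, a spanning
subgraph $H_0$ of $G[X]$ and a set $U\subseteq X$ of at most
$q^{\rho+1}$ vertices with the following properties. All vertices of
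$X\setminus U$ have degree $k$ in $H_0$, and the graph $H$ obtained
from $H_0$ by removing its isolated vertices satisfies conditions (i)
and (ii) of Proposition \ref{p:gadget}.
\end{prop}
\begin{proof}
Let $U_0$ be the set of vertices of $X$ that meet $\partial X$, and
let $s=|U_0|\leq|\partial X|$.

Suppose first that $q\geq 2^{\sqrt g/10}$, so that
$|\partial X|\leq q^{3/2}$. Take $\rho=1$ and $U=U_0$, and obtain
$H_0$ from $G[X]$ by deleting all edges inside $U$. Then (i) holds. By
Corollary \ref{c:sparse}, the total deficiency is at most
$$
|\partial X|+s(1+s^{3/g})\leq 3q^{8/5}\leq q^2/2 .
$$
Each vertex of $H$ has deficiency at most $q$. Start with singleton
classes, and merge two classes whenever their combined deficiency is
at most $q$. If $j\geq 2$ classes remain at the end, then the total
deficiency exceeds $jq/2$, and so $j<q$. This gives (ii).

Now suppose that $q<2^{\sqrt g/10}$, so that $s\leq 2^{3\sqrt g/20}$.
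Take $\rho=\lceil\sqrt g/5\rceil$ and note that $4\rho s\leq 2^\rho$.
Start with $H_0=G[X]$, with $U=U_0$, and with the edgeless graph $F$
on $U$. As long as $H_0$ has a path of length less than $2\rho$
between two distinct vertices of $U$, take a shortest such path, move
its edges from $H_0$ to $F$, and add its interior vertices to $U$ and
to $F$. These vertices were not in $U$ before. Thus each step adds at
most $2\rho-2$ vertices to $F$, and adds one more edge than it adds
vertices.

If $s=0$, no step is made. If $s\geq 1$ and the process makes $2s$
steps, then at that time $F$ has $|U|\leq 4\rho s$ vertices and
$|U|+s$ edges, so its average degree is at least $2+1/(2\rho)$. As $F$
is a subgraph of $G$, Corollary \ref{c:sparse} gives
$$
|U|\geq\Big(1+\frac1{2\rho}\Big)^{g/3}\geq 2^{g/(6\rho)}>2^{\rho},
$$
a contradiction. The process therefore stops with
$|U|\leq 4\rho s\leq q^\rho$. At that point (i) holds, and (ii) holds
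with singleton classes.
\end{proof}

To prove item \ref{i:iso}, let $|X|\leq n/2$ and assume that
$|\partial X|<(k-2)2^{\sqrt g/20}$. Take $\rho$, $U$ and $H$ from
Proposition \ref{p:separate}, and note that $g\geq 400(\rho+2)$. If
$H$ satisfied (iii), Proposition \ref{p:gadget} would give a
$k$-regular graph of girth at least $g$ on fewer than $2|X|\leq n$
vertices. Hence every vertex of $X$ is within distance $\rho+1$ of
$U$. Since $k\leq q^2$,
$$
|X|\leq|U|\,k^{\rho+2}\leq q^{3\rho+5}\leq q^{\sqrt g},
$$
and Corollary \ref{c:sparse} gives
$|\partial X|\geq(1-3/\sqrt g)(k-2)|X|$, as required.

Finally we deduce item \ref{i:cyc}. Let $D$ be a cycle-separating set
of at most $(k-2)g$ edges, and let $X$ be the vertex set of a smallest
component of $G-D$ containing a cycle. Then $|X|\leq n/2$ and
$\partial X\subseteq D$. As $2^{\sqrt g/20}>g$, item \ref{i:iso} gives
$$
|X|\leq \frac{g}{1-3/\sqrt g}<\frac{3g}{2}-1 .
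$$
On the other hand, two distinct cycles of $G$ cover at least $3g/2-1$
vertices. This is clear if they share at most one vertex. Otherwise
their union contains three internally disjoint paths with the same
ends, and any two of these have total length at least $g$. So the
connected graph $G[X]$ has exactly one cycle, and hence exactly $|X|$
edges. Consequently
$$
(k-2)g\geq|D|\geq|\partial X|=(k-2)|X|\geq(k-2)g .
$$
Thus $|D|=(k-2)g$, the graph $G[X]$ is a cycle of length $g$, and
$D=\partial X$. This proves Theorem \ref{t:main}. \qed

\section{Discussion}
Theorem \ref{t:main} does not settle the conjectures of \cite{FHR97}
and \cite{LMR25} for small girth. The constants in our proof can
certainly be lowered. However, the switchings take place well below
the deleted tree and well above depth $g/2$, so the smallest girths
seem to need a different argument.

It would also be interesting to know how large a cut with two large
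sides must really be. The exponent $\sqrt g$ in item \ref{i:iso} comes
from Proposition \ref{p:separate}. For fixed $k$, the gadget needs $s$
vertices of small degree to be at mutual distance at least of order
$\log s$, and our process achieves this only when $(\log s)^2$ is at
most a small multiple of $g$. The gadget itself can handle
exponentially many such vertices, which suggests the following.

\begin{conj}\label{c:exp}
There is an absolute constant $c>0$ such that, for all $k,g\geq 3$,
every set $X$ of at most half of the vertices of a $(k,g)$-cage
satisfies $|\partial X|\geq c(k-2)\min\{|X|,(k-1)^{cg}\}$.
\end{conj}

Since $n(k,g)\leq(k-1)^{O(g)}$ \cite{ErdSac63}, this would mean that
cages expand up to a fixed power of their order.

\end{document}
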